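\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\val}{val}

\begin{document}
\begin{frontmatter}
\title{Compressive Sampling of Polynomial Chaos Expansions:\\ The Exact Exponential Rate and Capacity-optimal Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual guarantees for recovering an $s$-sparse Polynomial Chaos (PC) expansion of total order $p$ in $d$ variables ask for a number of samples proportional to the coherence of the basis. Hampton and Doostan bounded the coherence for Legendre and Hermite polynomials and found the distribution that minimizes it. We minimize the number of samples itself. If $p/d\to\alpha>0$ and $(\log s)/d\to\sigma\ge0$, the least number of samples permitting stable recovery is $\exp(dR(\alpha,\sigma)+o(d))$, where $R$ is given by an entropy formula in one variable. This holds for the orthonormal polynomials of every density with finite moments. The lower bound covers all non-adaptive designs and all decoders, and independent draws from a product density attain it. For $\sigma=0$ the rate is the Shannon capacity of the channel $k\mapsto\psi_k^2$, and it is attained by $\ell_1$-minimization weighted by the column norms. For Legendre polynomials the factors $3^p$ and $3^d$ of Hampton and Doostan become $(3e^{-2/3})^p\approx1.540^p$ and $(e/2)^d\approx1.359^d$, and neither base can be lowered. For Hermite polynomials and large $\alpha$ the optimal cost per variable is of order $\log\alpha$, whereas coherence-optimal sampling costs at least a multiple of $\alpha^{1/3}$ per variable with any decoder.
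\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

In uncertainty quantification one studies an output $u(\bm\Xi)$ of a model with independent random inputs $\bm\Xi=(\Xi_1,\dots,\Xi_d)$. A common surrogate for $u$ is a Polynomial Chaos (PC) expansion $\sum_{\bk}c_{\bk}\psi_{\bk}$ in the $P$ orthonormal polynomials of total order at most $p$. Each value of $u$ requires a simulation, so the number $N$ of samples is the main cost.

When $s\ll P$ terms approximate $u$ well, compressive sampling allows $N<P$. One draws points $\bxi^{(1)},\dots,\bxi^{(N)}$ independently from a density $Q$, taken relative to the law of $\bm\Xi$, and forms
\begin{align}
\label{eq:A}
A(i,\bk):=\frac{\psi_{\bk}(\bxi^{(i)})}{\sqrt{NQ(\bxi^{(i)})}},\qquad y_i:=\frac{u(\bxi^{(i)})}{\sqrt{NQ(\bxi^{(i)})}}.
\end{align}
Given a tolerance $\delta$ and weights $\omega_{\bk}$, usually equal to one, the coefficients are estimated by
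\begin{align}
\label{eq:l1}
\hat c\in\mathop{\arg\min}_{z}\sum_{\bk}\omega_{\bk}|z_{\bk}|\quad\mbox{subject to}\quad\|y-Az\|_2\le\delta.
\end{align}

By a theorem of Cand\`es and Plan \cite{CP}, a fixed $s$-sparse expansion is recovered with high probability once $N\ge C\mu s\log P$, where $\mu=\max_{\bk}\sup\psi_{\bk}^2/Q$ is the {\it coherence}. Hampton and Doostan \cite{HD} estimated $\mu$ for PC bases. For Legendre polynomials they obtained $3^p$ under uniform sampling and $3^d$ under Chebyshev sampling; see also \cite{RW,YGX}. The sharp Bernstein inequality \cite{Lorch} lowers the second bound to $2^d$. For Hermite polynomials sampled on a ball they obtained $O((2p)^{d/2}/\Gamma(d/2+1))$, whose $d$th root has order $(p/d)^{1/2}$. They also showed that the {\it coherence-optimal} density $Q\propto\max_{\bk}\psi_{\bk}^2$ minimizes $\mu$.

Later sampling schemes \cite{JNZ,GNZC} were also analyzed through coherence. Tran and Webster \cite{TW} removed the coherence from the Legendre bound, at the price of a factor $s^2$ and up to $4d$ logarithmic factors. Much better bounds hold when the support is a lower set \cite{CDTW}, which we do not assume. For arbitrary supports in a general basis, Adcock, Cardenas, Dexter and Moraga \cite{ACDM} give a bound proportional to the minimal coherence, and leave open which sampling is optimal.

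\subsection{Contributions of This Work}

Our main result, Theorem~\ref{thm:main}, determines the exponential growth rate of the optimal number of samples, for every positive ratio $p/d$ and every sparsity from $1$ to $P$. It strengthens the optimality theorem of \cite[Theorem~4.5]{HD}: what is minimized is the true sample count over all non-adaptive methods, and not a parameter in a sufficient condition. The optimal density is a product, so drawing from it needs no Markov chain.

We then show that (\ref{eq:l1}) is governed by a {\it clipped} coherence, which ignores a small part of the mass of each basis function (Theorem~\ref{thm:l1}). With weights given by the column norms, (\ref{eq:l1}) attains the optimal rate when $s$ is subexponential. Without weights it still improves exponentially on the Legendre bounds above.

Lastly, we evaluate the rate for Legendre and Hermite polynomials when $p/d$ is small or large (Theorems~\ref{thm:legsharp} and~\ref{thm:hermite}). For Legendre polynomials the minimal coherence overestimates the cost by an exponential factor. For Hermite polynomials of high order, coherence-optimal sampling is itself exponentially suboptimal.

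Several ideas are borrowed. Relative entropy fixes the sample size of importance sampling in the work of Chatterjee and Diaconis \cite{CD}. Lemma~\ref{lem:minimax} adapts the minimax description of channel capacity \cite{Kem}, and the formula for $R$ resembles Shor's capacity with limited entanglement \cite{Shor}. Lemmas~\ref{lem:family} and~\ref{lem:tests} use Stein's interpolation method \cite{Stein}, in the spirit of Beigi \cite{Beigi}. Thresholding of median estimates is standard in sparse Fourier recovery \cite{IK}. Spiky columns were identified as an obstacle to $\ell_1$-minimization in \cite{LM}, and column norms are used as weights in \cite{DO,Oliveira}.

Section~\ref{sec:problem} defines the optimal sample count, and Section~\ref{sec:defs} the quantities that govern it. The sampling theorems are stated in Section~\ref{sec:sampling}, applied in Section~\ref{sec:examples} and proved in Section~\ref{sec:proofs}.

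\section{Problem Statement and Solution Approach}
\label{sec:problem}

Let $\rho$ be a probability measure on $\R$ with a Lebesgue density and finite moments, and let $\psi_0=1,\psi_1,\dots$ be its orthonormal polynomials. The uniform law on $[-1,1]$ gives the Legendre polynomials, and the standard normal law gives the Hermite polynomials. For $d,p\ge1$ put
\begin{align*}
\Lambda:=\{\bk\in\mathbb{N}_0^d:\|\bk\|_1\le p\},\qquad P:=|\Lambda|,\qquad \psi_{\bk}(\bxi):=\prod_{i=1}^d\psi_{k_i}(\xi_i),\qquad u_c:=\sum_{\bk}c_{\bk}\psi_{\bk}.
\end{align*}
We write $\|\cdot\|$ for the norm of $L^2(\rho^{\otimes d})$. The best $s$-term error $E_s(u)$ is the minimum of $\|u-u_c\|$ over $c\in\R^\Lambda$ with at most $s$ non-zero entries. The sparsity satisfies $1\le s\le P$.

A {\it method} with $N$ samples picks $N$ random points, with any joint law not depending on $u$. It returns $\hat c\in\R^\Lambda$ as a measurable, possibly randomized, function of the points and the values of $u$ there. It is {\it $K$-stable} if, for every square-integrable Borel function $u$,
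\begin{align}
\label{eq:stable}
\PP\big(\|u-u_{\hat c}\|\le K\,E_s(u)\big)\ge2/3.
\end{align}
In particular, each $s$-sparse expansion is recovered exactly with probability at least $2/3$. As in \cite{CP,HD}, the function is fixed before the points are drawn. We denote by $N^*=N^*(d,p,s,K)$ the least $N$ for which a $K$-stable method exists.

Our approach starts from the fact that $\psi_{\bk}^2\rho^{\otimes d}$ is a product probability measure. Under it, $\log(\psi_{\bk}^2/Q)$ concentrates near its mean when $Q$ is a product. This mean is a relative entropy, and it can lie far below the supremum that defines the coherence.

\medskip
\noindent{\bf Notation:} Logarithms are natural. The letters $C$ and $c_0$ denote positive absolute constants whose values may change. Densities are relative to $\rho$ or $\rho^{\otimes d}$ unless we say otherwise, and sampling densities are positive almost everywhere.

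\section{Definitions and Background}
\label{sec:defs}

\subsection{Rate Definition}

For univariate densities let $D(g\|q):=\int g\log(g/q)\,d\rho$. A {\it state} is a real positive semi-definite matrix $\tau$ of trace one, indexed by a finite subset of $\mathbb{N}_0$ and extended by zero when needed. It is the covariance of the coefficients of a random polynomial, whose mean square is the density $f_\tau:=\sum_{j,k}\tau_{jk}\psi_j\psi_k$. Put
\begin{align*}
S(\tau):=-\tr(\tau\log\tau),\qquad H(\tau):=-\sum_k\tau_{kk}\log\tau_{kk},\qquad\deg(\tau):=\sum_kk\,\tau_{kk}.
\end{align*}
An {\it ensemble} $\pi$ is a finite list of states $\tau_j$ with probabilities $\pi_j>0$. We write $S(\pi)$, $H(\pi)$, $\deg(\pi)$ and $f_\pi$ for the $\pi$-averages of the quantities above, and define
\begin{align}
\nonumber
I(\pi)&:=\sum_j\pi_jD(f_{\tau_j}\|f_\pi),\qquad\val(\pi):=I(\pi)+S(\pi),\\
\label{eq:R}
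R(\alpha,\sigma)&:=\sup\{\val(\pi):\deg(\pi)\le\alpha,\ H(\pi)\le\sigma\}.
\end{align}
Informally, a product of $d$ states drawn from $\pi$ describes $e^{dS(\pi)}$ orthogonal functions built from $e^{dH(\pi)}$ basis polynomials. They live on a set that a sample hits with probability $e^{-dI(\pi)}$.

The constraint $H(\pi)=0$ forces each $f_{\tau_j}$ to be some $\psi_k^2$, and then $S(\pi)=0$. So $R(\alpha,0)$ is the Shannon capacity of the channel that maps $k$ to a draw from $\psi_k^2\rho$, with mean input at most $\alpha$.

For every density $q$,
\begin{align}
\label{eq:comp}
\sum_j\pi_jD(f_{\tau_j}\|q)=I(\pi)+D(f_\pi\|q)\ge I(\pi).
\end{align}
Hence $\val$ is concave under mixing of ensembles, and $R$ is concave and non-decreasing. Holevo's bound \cite{Holevo} states that $\val(\pi)\le S(\bar\tau)$ for $\bar\tau=\sum_j\pi_j\tau_j$. Moreover $S(\bar\tau)\le H(\bar\tau)$, and the geometric law maximizes entropy for a given mean. Thus $0\le R(\alpha,\sigma)\le(1+\alpha)\log(1+\alpha)-\alpha\log\alpha$. It follows that $R$ is continuous on $(0,\infty)^2$ and that $R(\cdot,0)$ is continuous on $(0,\infty)$.

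\subsection{Coherence Definitions}

Let $B:=\max_{\bk\in\Lambda}|\psi_{\bk}|$. The coherence of $Q$ is $\mu(Q):=\operatorname{ess\,sup}B^2/Q$. Its minimum is $\mu^*:=\int B^2\,d\rho^{\otimes d}$, attained at $Q=B^2/\mu^*$ \cite{HD}. For $0<\epsilon<1$ we define the {\it clipped coherence}
\begin{align}
\label{eq:clip}
\mu_\epsilon(Q):=\min\Big\{M:\int_{\{\psi_{\bk}^2>MQ\}}\psi_{\bk}^2\,d\rho^{\otimes d}\le\epsilon\ \mbox{ for all }\bk\in\Lambda\Big\}\le\mu(Q).
\end{align}
The truncation used for unbounded bases in \cite{CP,HD} discards one set, which the samples are unlikely to hit. In (\ref{eq:clip}) the set depends on $\bk$, and every sample may lie in one of these sets.

\subsection{Convergence Theorem}

\begin{thm}
\label{thm:l1}
Let $A$ be as in (\ref{eq:A}), with columns $a_{\bk}$. Let $c\in\R^\Lambda$ be a fixed $s$-sparse vector and $\epsilon=(640s)^{-2}$. Assume one of the following:
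\begin{enumerate}
\item[(a)] $\omega_{\bk}=\max(1,\|a_{\bk}\|_2)$ and $N\ge Cs^2\mu_\epsilon(Q)\log P$;
\item[(b)] $\omega_{\bk}=1$ and $N\ge C\big(s^2\mu_\epsilon(Q)+s\sqrt{\mu_\epsilon(Q)\mu(Q)}\big)\log P$.
\end{enumerate}
Then, with probability at least $4/5$, for all $y$ and $\delta$ with $\|y-Ac\|_2\le\delta$, every solution of (\ref{eq:l1}) satisfies $\|\hat c-c\|_2\le5\delta$.
\end{thm}

If $u_c$ is a best $s$-term approximation of $u$, then $\E\|y-Ac\|_2^2=E_s(u)^2$. A tolerance of the order of the truncation error is therefore admissible.

\section{Sampling Methods}
\label{sec:sampling}

\subsection{Standard and Asymptotic Sampling}

For Legendre polynomials, standard sampling is $Q=1$. Asymptotic, or Chebyshev, sampling is $Q=q_\infty^{\otimes d}$ with $q_\infty(\xi):=2/(\pi\sqrt{1-\xi^2})$. We have $\psi_k^2\le2k+1\le3^k$ and, by \cite{Lorch}, $\psi_k^2\le2q_\infty$. So the two coherences are at most $3^p$ and $2^d$. The clipped coherences are much smaller.

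\begin{thm}
\label{thm:leg}
For Legendre polynomials, all $d,p\ge1$ and all $0<\epsilon<1$,
\begin{align*}
\mu_\epsilon(1)\le(3e^{-2/3})^p\,e^{C\sqrt{p\log(1/\epsilon)}},\qquad
\mu_\epsilon(q_\infty^{\otimes d})\le(e/2)^d\,e^{C\sqrt{d\log(1/\epsilon)}}.
\end{align*}
\end{thm}

\subsection{Capacity-optimal Sampling}

Take an ensemble $\pi$ that nearly attains (\ref{eq:R}) among states indexed by $\{0,\dots,p\}$. Mix $f_\pi$ with a small multiple of the densities $\psi_k^2$, and draw all coordinates independently from the resulting density $q$. We call this {\it capacity-optimal sampling}. The precise mixtures are given in Lemma~\ref{lem:minimax} and Section~\ref{sec:mainproof}.

\begin{thm}
\label{thm:main}
Let $\rho$ be any probability measure on $\R$ with a density and finite moments.
\begin{enumerate}
\item[(i)] For any $d,p,s$ put $\mathcal{R}:=d\,R\big(p/d,\log(2s)/d\big)$ and $\ell:=\log(2d(p+2))$. There is a $2$-stable method that uses independent samples from a product density, and whose number of samples satisfies
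\begin{align*}
\log N\le\mathcal{R}+C\sqrt{\ell\mathcal{R}}+C\ell.
\end{align*}
\item[(ii)] Let $d\to\infty$ with $p/d\to\alpha\in(0,\infty)$, $(\log s)/d\to\sigma\ge0$ and $2\le K\le e^{o(d)}$. Then
\begin{align*}
\lim\frac1d\log N^*(d,p,s,K)=R(\alpha,\sigma).
\end{align*}
\item[(iii)] If $\sigma=0$ in (ii), there are product densities for which condition (a) of Theorem~\ref{thm:l1} holds with $N=\exp(dR(\alpha,0)+o(d))$.
\end{enumerate}
\end{thm}

\section{Examples}
\label{sec:examples}

\subsection{Legendre Polynomials}

\begin{thm}
\label{thm:legsharp}
For Legendre polynomials, $R(\alpha,0)/\alpha\to\log3-2/3$ as $\alpha\to0$, and $R(\alpha,0)\to1-\log2$ as $\alpha\to\infty$. Suppose that $\min(d,p)\to\infty$, $K\ge2$ and $\log(sK\log P)=o(\min(d,p))$. Then
\begin{align*}
N^*&=(3e^{-2/3}+o(1))^p,&\mu^*&=(3+o(1))^p&&\mbox{if }d/p\to\infty;\\
N^*&=(e/2+o(1))^d,&\mu^*&=(2+o(1))^d&&\mbox{if }p/d\to\infty.
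\end{align*}
\end{thm}

Table~\ref{tab} compares the resulting sample counts.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
&$d\gg p$&$p\gg d$\\
\hline
Bounds of \cite{HD}&$3^p$&$3^d$\\
Minimal coherence&$3^p$&$2^d$\\
Sufficient for unweighted $\ell_1$, by Theorems~\ref{thm:l1}(b) and~\ref{thm:leg}&$(3e^{-1/3})^p\approx2.150^p$&$e^{d/2}\approx1.649^d$\\
Optimal, and sufficient for weighted $\ell_1$&$(3e^{-2/3})^p\approx1.540^p$&$(e/2)^d\approx1.359^d$\\
\hline
\end{tabular}
\caption{Exponential part of the sample count for Legendre expansions of subexponential sparsity.}
\label{tab}
\end{table}

\noindent{\bf Remark:} The non-diagonal states in (\ref{eq:R}) matter. Let $\tau$ be the rank-one state with $f_\tau=(\psi_1\cos a+\psi_3\sin a)^2$. As $a\downarrow0$ we have $\deg(\tau)=1+O(a^2)$ and $H(\tau)=o(a)$. Since $\int\psi_1\psi_3\log\psi_1^2\,d\rho=2\sqrt{21}/15$,
\begin{align*}
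D(f_\tau\|1)=\log3-\tfrac23+\tfrac{4\sqrt{21}}{15}\,a+o(a).
\end{align*}
Give $\tau$ a small probability $w$, and give the rest to the state with density $\psi_0^2$. This ensemble has value at least $wD(f_\tau\|1)-O(w^2)$, whereas $R(\alpha,0)\le\alpha(\log3-2/3)$ by Section~\ref{sec:legproof}. So for every $L$ there are $\alpha,\sigma>0$ with $R(\alpha,\sigma)>R(\alpha,0)+L\sigma$. No bound $N^*\le s^Le^{dR(\alpha,0)+o(d)}$ with a fixed $L$ holds for all parameters.

\subsection{Hermite Polynomials}

\begin{thm}
\label{thm:hermite}
For Hermite polynomials, $R(\alpha,0)/\alpha\to1$ as $\alpha\to0$, and $R(\alpha,0)=\log\log\alpha+O(1)$ as $\alpha\to\infty$. If $p/d\to\alpha\ge2$ and $K\le e^{o(d)}$, then every $K$-stable method whose points each have the coherence-optimal density $B^2/\mu^*$ needs $N\ge(c_0\alpha^{1/3})^d$ for all large $d$.
\end{thm}

For large $\alpha$ and subexponential $s$, capacity-optimal sampling thus needs only $(C\log\alpha)^d$ samples. This is exponentially fewer than any decoder needs under coherence-optimal sampling.

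\section{Proofs}
\label{sec:proofs}

For the upper bound, we approximate the polynomials in any support by test functions with a small common envelope. The logarithm of the total number of test functions is polynomial in $d$ and $p$. All of them can therefore be estimated at once, without knowledge of the support. For the lower bound, we hide a random sparse polynomial on a random set.

\subsection{Key Univariate Lemmas}

\begin{lem}
\label{lem:renyi}
If $g,q$ are densities with $g\le e^bq$, and $t>0$, then
\begin{align*}
\log\int g^{1+t}q^{-t}\,d\rho\le t\Big(1+\frac t2e^{tb}(b+2)\Big)D(g\|q).
\end{align*}
\end{lem}
\begin{proof}
Note that $b\ge0$, and let $w=\log(g/q)\le b$. Then $e^{tw}\le1+tw+t^2e^{tb}w^2/2$. Also $w^2\le(b+2)(w-1+e^{-w})$. For $w\le0$ this follows from Taylor's formula, and for $w\ge0$ from $e^{-w}\ge(2-w)/(2+w)$. Integrate against $g\rho$, and use $\int ge^{-w}d\rho\le1$ and $\log(1+x)\le x$.
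\end{proof}

Suppose that $\psi_k^2\le e^{b_k}q$ for all $k\le p$, so that $D(\psi_k^2\|q)\le b_k$. Markov's inequality for $(\psi_{\bk}^2/q^{\otimes d})^t$ and Lemma~\ref{lem:renyi} give
\begin{align}
\label{eq:chernoff}
\log\mu_\epsilon(q^{\otimes d})\le\max_{\bk\in\Lambda}\sum_{i=1}^d\Big[D(\psi_{k_i}^2\|q)+te^{tb_{k_i}}b_{k_i}(b_{k_i}+2)\Big]+\frac{\log(1/\epsilon)}t.
\end{align}

\begin{lem}
\label{lem:minimax}
Let $\alpha=p/d$, $\sigma\ge0$ and $\ell=\log(2d(p+2))$. There are a density $q$ with $\sum_{k\le p}\psi_k^2\le e^\ell q$, and numbers $a,\beta,\lambda\ge0$ with $a+\beta\sigma+\lambda\alpha\le R(\alpha,\sigma)+1/d$, such that
\begin{align}
\label{eq:single}
S(\tau)+D(f_\tau\|q)\le a+\beta H(\tau)+\lambda\deg(\tau)
\end{align}
for all states indexed by $\{0,\dots,p\}$. If $\sigma=0$, this is claimed only for states with $H(\tau)=0$.
\end{lem}
\begin{proof}
Let $R_p\le R$ be defined as in (\ref{eq:R}) using only the states in the claim. It is concave and non-decreasing, so it has a supergradient $(\lambda,\beta)\ge0$ at $(\alpha,\sigma)$, with $\beta=0$ if $\sigma=0$. Put $a_0=R_p(\alpha,\sigma)-\lambda\alpha-\beta\sigma$. Then $a_0$ is the supremum of
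\begin{align*}
\mathcal{L}(\pi):=\val(\pi)-\beta H(\pi)-\lambda\deg(\pi).
\end{align*}
The single state with density $\psi_0^2$ shows that $a_0\ge0$. Let $\gamma=1/(d(p+2))$, choose $\pi$ with $\mathcal{L}(\pi)\ge a_0-\gamma^2$, and set
\begin{align*}
q:=\frac{f_\pi+\gamma\sum_{k\le p}\psi_k^2}{1+\gamma(p+1)}.
\end{align*}
Then $\sum_{k\le p}\psi_k^2\le(2/\gamma)q=e^\ell q$.

Given $\tau$, let $\pi'$ be the mixture of $\pi$ and $\tau$ with weights $1-\gamma$ and $\gamma$. By (\ref{eq:comp}),
\begin{align*}
a_0\ge\mathcal{L}(\pi')\ge(1-\gamma)(a_0-\gamma^2)+\gamma\big[S(\tau)+D(f_\tau\|f_{\pi'})-\beta H(\tau)-\lambda\deg(\tau)\big].
\end{align*}
So the bracket is at most $a_0+\gamma$. Since $f_\tau\le\sum_{k\le p}\psi_k^2$, we have $f_{\pi'}\le(1+\gamma(p+1))q$, and so $D(f_\tau\|q)\le D(f_\tau\|f_{\pi'})+\gamma(p+1)$. Take $a=a_0+1/d$.
\end{proof}

The next lemma turns (\ref{eq:single}) into a statement that can be multiplied over coordinates. Keep $q,a,\beta,\lambda$ from Lemma~\ref{lem:minimax} with $\sigma>0$. Fix $0<t\le1/\ell$, and put
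\begin{align*}
r:=1+t,\qquad\theta:=t/r,\qquad\kappa:=1+3t\ell.
\end{align*}

\begin{lem}
\label{lem:family}
Let $h$ be a probability vector on $\{0,\dots,p\}$ with support $\mathcal{I}$, and let $v_k:=\kappa(\beta\log(1/h_k)+\lambda k)$ for $k\in\mathcal{I}$. There are functions $\zeta^h_{z,k}(\xi)$, $k\in\mathcal{I}$, which for almost every $\xi$ are entire in $z$ and bounded on the strip $0\le\re z\le1$, such that:
\begin{enumerate}
\item $\zeta^h_{\theta,k}=e^{-\theta v_k/2}\psi_k$;
\item for $\re z=0$, the $\zeta^h_{z,k}$ are orthogonal in $L^2(\rho)$, with squared norms at most $e^{t\kappa a}$;
\item for $\re z=1$, $\sum_{k\in\mathcal{I}}|\zeta^h_{z,k}|^2=q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi(\xi)$ be the column vector $(e^{-\theta v_k/2}\psi_k(\xi))_{k\in\mathcal{I}}$. The function
\begin{align*}
\Phi(Y):=\int(\chi^TY\chi)^rq^{-t}\,d\rho
\end{align*}
is convex and continuous on the compact set of real matrices $Y\succeq0$ with $\tr Y^r\le1$. Fix a maximizer $Y$, which has $\tr Y^r=1$, and let $\Phi_*=\Phi(Y)$. The polynomial $\chi^TY\chi$ is not zero, so $g:=\chi^TY\chi/q$ is positive almost everywhere. Hence $G:=\int g^t\chi\chi^Td\rho$ is positive definite, and $\tr(GY)=\Phi_*$.

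Convexity gives $\Phi(Y')\ge\Phi_*+r\tr(G(Y'-Y))$. So $Y$ also maximizes $\tr(GY')$ on the same set. By the equality case of H\"older's inequality for Schatten norms, $G$ is a multiple of $Y^t$. Therefore
\begin{align}
\label{eq:euler}
G=\Phi_*Y^t,\qquad Y\succ0.
\end{align}
Define the vector
\begin{align*}
\zeta^h_z(\xi):=\big(Y/g(\xi)\big)^{r(z-\theta)/2}\chi(\xi).
\end{align*}
The first property is clear. The third follows from $r(1-\theta)=1$. For $\re z=0$, the relation $r\theta=t$ and (\ref{eq:euler}) give $\int\zeta^h_z(\zeta^h_z)^*d\rho=\Phi_*\,\mathrm{Id}$. It remains to show that $\log\Phi_*\le t\kappa a$.

Let $\Delta=\operatorname{diag}(e^{\theta v_k/2})$, and write $Y=Z\Delta\tau\Delta$ with $Z>0$ and $\tau$ a state. Then
\begin{align}
\label{eq:Z}
\Phi_*=Z^r\int f_\tau^rq^{-t}\,d\rho,\qquad1=Z^r\tr(\Delta\tau\Delta)^r.
\end{align}
The sandwiched R\'enyi divergence of order $r>1$ dominates the relative entropy \cite{ML,Beigi}. That is, for every $X\succ0$,
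\begin{align*}
\log\tr\big(X^{-\theta/2}\tau X^{-\theta/2}\big)^r\ge t\,\tr\big(\tau(\log\tau-\log X)\big).
\end{align*}
With $X=\operatorname{diag}(e^{-v_k})$ this gives $r\log Z\le t\big(S(\tau)-\sum_k\tau_{kk}v_k\big)$. Since $f_\tau\le e^\ell q$ and $\ell\ge\log6$, Lemma~\ref{lem:renyi} bounds the logarithm of the integral in (\ref{eq:Z}) by $t\kappa D(f_\tau\|q)$. Finally, $\sum_k\tau_{kk}\log(1/h_k)\ge H(\tau)$ by Gibbs' inequality. As $S(\tau)\ge0$, we conclude from (\ref{eq:single}) that
\[
\log\Phi_*\le t\kappa\big[S(\tau)+D(f_\tau\|q)-\beta H(\tau)-\lambda\deg(\tau)\big]\le t\kappa a.\qedhere
\]
\end{proof}

\subsection{Key Multivariate Lemmas}

Put $\delta_0:=1/72$. An {\it $(M,Q)$-test system} is a finite family $\mathcal{F}$ of real functions, together with a choice of $\phi^T_{\bk}\in\mathcal{F}$ for each $T\subseteq\Lambda$ with $|T|\le s$ and each $\bk\in T$, such that
\begin{align}
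\label{eq:test}
\sum_{\bk\in T}(\phi^T_{\bk})^2\le MQ\quad\mbox{a.e.},\qquad
\Big\|\sum_{\bk\in T}x_{\bk}(\phi^T_{\bk}-\psi_{\bk})\Big\|\le\delta_0\|x\|_2\quad\mbox{for all }x\in\R^T.
\end{align}

\begin{lem}
\label{lem:tests}
With $\mathcal{R}$ and $\ell$ as in Theorem~\ref{thm:main}, there is an $(M,q^{\otimes d})$-test system with
\begin{align*}
\log M\le\mathcal{R}+C\sqrt{\ell\mathcal{R}}+C\ell,\qquad|\mathcal{F}|\le P(s+1)^{d(p+1)}.
\end{align*}
\end{lem}
\begin{proof}
Use Lemma~\ref{lem:minimax} with $\sigma=\log(2s)/d$, and fix one family from Lemma~\ref{lem:family} for each $h$. Given $T$, let $n(k_1,\dots,k_i)$ be the number of elements of $T$ that begin with $k_1,\dots,k_i$. For $\bk\in T$ define
\begin{align*}
h^{(i)}_j:=\frac{n(k_1,\dots,k_{i-1},j)}{n(k_1,\dots,k_{i-1})},\qquad Z_{z,\bk}(\bxi):=\prod_{i=1}^d\zeta^{h^{(i)}}_{z,k_i}(\xi_i).
\end{align*}
The three properties carry over as follows.
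\begin{enumerate}
\item Since $\prod_ih^{(i)}_{k_i}=1/|T|$, we have $Z_{\theta,\bk}=e^{-\theta V_{\bk}/2}\psi_{\bk}$, where $V_{\bk}=\kappa(\beta\log|T|+\lambda\|\bk\|_1)$. This is at most $V:=\kappa(\beta\log s+\lambda p)$.
\item For $\re z=0$ the $Z_{z,\bk}$ are orthogonal, because two indices use the same $h^{(i)}$ at the first position $i$ where they differ. Their squared norms are at most $e^{t\kappa ad}$.
\item For $\re z=1$, summing over $k_d,k_{d-1},\dots,k_1$ in turn gives $\sum_{\bk\in T}|Z_{z,\bk}|^2=q^{\otimes d}$.
\end{enumerate}
Set
\begin{align*}
b:=V+r\kappa ad+\frac2\theta\log\frac1{\delta_0},\qquad F_{z,\bk}:=e^{\theta V_{\bk}/2+(z-\theta)b/2}Z_{z,\bk}.
\end{align*}
Then $F_{\theta,\bk}=\psi_{\bk}$. For $\re z=0$ the $F_{z,\bk}$ are orthogonal with norms at most $\delta_0$. For $\re z=1$ we have $\sum_{\bk}|F_{z,\bk}|^2\le e^bq^{\otimes d}$, because $V\le b$.

Let $\nu$ be the harmonic measure of the strip at $\theta$. It is a probability measure on the two boundary lines, and $\psi_{\bk}=\int F_{z,\bk}\,d\nu(z)$ almost everywhere. Define
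\begin{align*}
\phi^T_{\bk}:=\re\int_{\re z=1}F_{z,\bk}\,d\nu(z).
\end{align*}
Then $\psi_{\bk}-\phi^T_{\bk}$ is the real part of the integral over the other line. Minkowski's inequality gives (\ref{eq:test}) with $M=e^b$.

The function $\phi^T_{\bk}$ depends on $T$ only through the $d(p+1)$ integers $n(k_1,\dots,k_{i-1},j)\in\{0,\dots,s\}$. This bounds $|\mathcal{F}|$. Lastly,
\begin{align*}
b\le r\kappa(\mathcal{R}+1)+C/t\le(1+7t\ell)(\mathcal{R}+1)+C/t,
\end{align*}
and we take $t=\min\{1/\ell,(\ell(\mathcal{R}+1))^{-1/2}\}$.
\end{proof}

\begin{lem}
\label{lem:decoder}
Given an $(M,Q)$-test system, there is a $2$-stable method that uses at most $CM\log(2s)\log(2s|\mathcal{F}|)$ independent samples from $Q$.
\end{lem}
\begin{proof}
Let $c\in\R^\Lambda$ hold the coefficients of $u$, and write $E_j=E_j(u)$. Let $T_j$ index the $j$ entries of $c$ of largest modulus, with ties broken in a fixed way. Put $\eta=1/(20(s+1))$ and $\gamma=s^{-3/2}/100$. Choose an integer $J\le C\log(2s)$ with
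\begin{align*}
4s\,36^{-J}\le\eta,\qquad6^{-J}(1+2\eta^{-1/2})\le\gamma.
\end{align*}
A {\it batch} consists of $n=\lceil4M/\delta_0^2\rceil$ samples; note that $M\ge(1-\delta_0)^2$ by (\ref{eq:test}). For a fixed function $w$, the batch mean of $\phi w/Q$ has expectation $\langle\phi,w\rangle$ and variance at most $v(\phi):=n^{-1}\int\phi^2w^2Q^{-1}d\rho^{\otimes d}$. By (\ref{eq:test}),
\begin{align}
\label{eq:biasvar}
\sum_{\bk\in T}v(\phi^T_{\bk})\le\frac{\delta_0^2}4\|w\|^2,\qquad\sum_{\bk\in T}\langle\phi^T_{\bk}-\psi_{\bk},w\rangle^2\le\delta_0^2\|w\|^2.
\end{align}

{\it Step 1: a contraction.} Fix $z\in\R^\Lambda$ and let $w=u-u_z$. Let $m(\phi)$ be the median of $L=\lceil8\log(J|\mathcal{F}|/\eta)\rceil$ batch means of $\phi w/Q$. By the inequalities of Chebyshev and Hoeffding, $|m(\phi)-\langle\phi,w\rangle|^2\le4v(\phi)$ for all $\phi\in\mathcal{F}$, except with probability $|\mathcal{F}|e^{-L/8}\le\eta/J$. Assume this event. By (\ref{eq:biasvar}), the function
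\begin{align*}
x\mapsto\max_{|T|\le s}\big\|\big(x_{\bk}-z_{\bk}-m(\phi^T_{\bk})\big)_{\bk\in T}\big\|_2
\end{align*}
is at most $2\delta_0\|w\|$ at $x=c$. Let $x$ be a minimizer. Then $\|(x-c)_T\|_2\le\varrho:=4\delta_0\|w\|$ whenever $|T|\le s$.

Let $T$ index the $s$ largest entries of $x$ in modulus, and let $z'=x_T$. As $\|x_{T_s\setminus T}\|_2\le\|x_{T\setminus T_s}\|_2$, we have $\|c_{T_s\setminus T}\|_2\le\|c_{T\setminus T_s}\|_2+2\varrho$. Also $\|c_{T\setminus T_s}\|_2\le E_s$. Therefore
\begin{align*}
\|u-u_{c_T}\|^2=E_s^2+\|c_{T_s\setminus T}\|_2^2-\|c_{T\setminus T_s}\|_2^2\le(E_s+2\varrho)^2,
\end{align*}
and $\|u-u_{z'}\|\le E_s+3\varrho=E_s+\|w\|/6$. Let $\mathcal{A}(z)$ be the $s$-sparse result of $J$ such rounds with fresh samples. For each fixed $z$, with probability at least $1-\eta$,
\begin{align}
\label{eq:contract}
\|u-u_{\mathcal{A}(z)}\|\le1.2E_s+6^{-J}\|u-u_z\|.
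\end{align}
The remaining steps find a starting point whose error is a bounded multiple of $E_s$.

{\it Step 2: known supports.} For $|T|\le s$, start from $z=0\in\R^T$ and repeatedly add the batch mean of $(\phi^T_{\bk}(u-u_z)/Q)_{\bk\in T}$. Use $J$ new batches, the same for all $T$. The result $L_Tu$ is linear in $u$. Let $w_T=u-u_{c_T}$. By (\ref{eq:biasvar}), one update $z\mapsto z'$ satisfies $\E\|z'-c_T\|_2^2\le2\delta_0^2(\|z-c_T\|_2^2+\|w_T\|^2)$. Hence
\begin{align*}
\E\|L_Tu-c_T\|_2^2\le36^{-J}\|c_T\|_2^2+\|w_T\|^2.
\end{align*}
Let $\Gamma_T$ be the matrix with columns $L_T\psi_{\bk}$, $\bk\in T$, which the decoder knows. Apply the last bound to each of these $\psi_{\bk}$ and to $w_T$. By Markov's inequality, with probability at least $1-2\eta$, we have $\|\Gamma_T-\mathrm{Id}\|_{\rm op}\le1/2$ and $\|L_Tw_T\|_2\le\eta^{-1/2}\|w_T\|$. In that case $x^T:=\Gamma_T^{-1}L_Tu=c_T+\Gamma_T^{-1}L_Tw_T$ satisfies
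\begin{align*}
\|u-u_{x^T}\|\le(1+2\eta^{-1/2})\|w_T\|.
\end{align*}
Set $x^T=0$ if $T$ is empty or $\Gamma_T$ is singular. Put $z^T:=\mathcal{A}(x^T)$, with one copy of $\mathcal{A}$ for all $T$. The sets $T_0,\dots,T_s$ are deterministic. So, with probability at least $1-3(s+1)\eta$,
\begin{align}
\label{eq:chain}
\|u-u_{z^{T_j}}\|\le1.2E_s+\gamma E_j\qquad(0\le j\le s).
\end{align}

{\it Step 3: a short list.} Start with $T=\emptyset$. While $|T|<s$, sort the moduli of the entries of $z^T$ as $z_{(1)}\ge\dots\ge z_{(s)}\ge z_{(s+1)}:=0$. Choose $i\in\{|T|+1,\dots,s\}$ maximizing $z_{(i)}-z_{(i+1)}$, and replace $T$ by the set of the $i$ largest entries. This produces at most $s+1$ candidates $z^T$.

Assume (\ref{eq:chain}), and suppose that $T=T_j$ and $\gamma E_j>E_s$. Then $j<s$ and $\|z^T-c\|_\infty\le2.2\gamma E_j$. The $(j+1)$th largest modulus in $c$ is at least $((E_j^2-E_s^2)/s)^{1/2}$, so $z_{(j+1)}\ge E_j/(2\sqrt s)$. The chosen gap is therefore at least $E_j/(2s^{3/2})=50\gamma E_j$, which exceeds $2\|z^T-c\|_\infty$. Hence the next set is $T_i$. The process thus reaches some $T_j$ with $\gamma E_j\le E_s$, and that candidate has error at most $2.2E_s$.

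{\it Step 4: selection.} Take an independent copy $\mathcal{A}'$ of $\mathcal{A}$. With probability at least $1-(s+1)\eta$ it satisfies (\ref{eq:contract}) at every candidate. Select the candidate $z$ that minimizes $\|\mathcal{A}'(z)-z\|_2$, and return $\mathcal{A}'(z)$. By Step 3 the minimum is at most $4E_s$. So $\|u-u_z\|\le5.2E_s+\gamma\|u-u_z\|$, which gives $\|u-u_z\|\le6E_s$. By (\ref{eq:contract}) the output has error at most $2E_s$. The total failure probability is at most $1/5$, and $(2L+1)Jn$ samples are used.
\end{proof}

The clipped polynomials $\psi_{\bk}\bm1\{\psi_{\bk}^2\le\mu_\epsilon(Q)Q\}$ with $\epsilon=(640s)^{-2}$ form an $(s\mu_\epsilon(Q),Q)$-test system, since $\sqrt{s\epsilon}\le\delta_0$. Lemma~\ref{lem:decoder} therefore also gives
\begin{align}
\label{eq:Nclip}
N^*(d,p,s,2)\le Cs\,\mu_\epsilon(Q)\log(2s)\log(2sP).
\end{align}

\begin{lem}
\label{lem:lower}
Fix an ensemble $\pi$ and $\gamma>0$. Let $n\to\infty$ with $d\ge n$, $p\ge(1+\gamma)n\deg(\pi)$, $\log s\ge(1+\gamma)nH(\pi)$ and $K\le e^{o(n)}$. Then $\liminf n^{-1}\log N^*\ge\val(\pi)$.
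\end{lem}
\begin{proof}
Suppose that $K$-stable methods with $N\le e^{n(\val(\pi)-3\epsilon)}$ exist along a subsequence, for some $\epsilon>0$. Draw $j_1,\dots,j_n$ independently from $\pi$, and let $\tau=\tau_{j_1}\otimes\dots\otimes\tau_{j_n}$. Given these labels, let $c$ be a centered Gaussian vector with covariance $\tau$. Let $F=\sum_{\bk}c_{\bk}\psi_{\bk}$, a polynomial in the first $n$ variables. Define
\begin{align*}
\mathcal{E}:=\Big\{\bxi:\prod_{i\le n}f_{\tau_{j_i}}(\xi_i)>e^{n(I(\pi)-\epsilon)}\prod_{i\le n}f_\pi(\xi_i)\Big\},\qquad u:=F\,\bm1_{\mathcal{E}}.
\end{align*}

{\it The function $u$ is nearly sparse.} The conditional mean of $F^2$ is $\prod_if_{\tau_{j_i}}(\xi_i)$. So $\E\|F-u\|^2$ is the probability that
\begin{align*}
\sum_{i\le n}\log\frac{f_{\tau_{j_i}}(X_i)}{f_\pi(X_i)}\le n(I(\pi)-\epsilon),
\end{align*}
where $X_i$ has density $f_{\tau_{j_i}}$ given $j_i$. The summands $W_i$ are independent and identically distributed with mean $I(\pi)$. They are bounded above, and $\E e^{-W_i}\le1$. By Cram\'er's bound the probability is exponentially small in $n$.

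The set $T=\{\bk:\|\bk\|_1\le p,\ \tau_{\bk\bk}\ge1/s\}$ has at most $s$ elements. Also $\E\|c_{T^c}\|_2^2$ is the probability that an index $\bk$ drawn from the diagonal of $\tau$ lies outside $T$. For such an index, $\|\bk\|_1$ and $-\log\tau_{\bk\bk}$ are sums of $n$ independent bounded non-negative terms, of means $\deg(\pi)$ and $H(\pi)$ respectively. A sum whose terms have mean zero vanishes. Otherwise Hoeffding's inequality applies, so this probability is exponentially small too.

Since $E_s(u)\le\|F-u\|+\|c_{T^c}\|_2$, the quantity $KE_s(u)+\|F-u\|$ tends to zero in probability. By (\ref{eq:stable}),
\begin{align}
\label{eq:success}
\PP(\|F-u_{\hat c}\|\le1/10)\ge2/3-o(1).
\end{align}

{\it The samples do not determine $F$.} By Markov's inequality over the labels, each fixed point lies in $\mathcal{E}$ with probability at most $e^{-n(I(\pi)-\epsilon)}$. So the number $N_{\mathcal{E}}$ of sample points in $\mathcal{E}$ has mean at most $e^{n(S(\pi)-2\epsilon)}$.

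Condition on the labels, the points and the internal randomness of the method. The data are then $N_{\mathcal{E}}$ linear functionals of $c$. Given the data, $c$ is Gaussian with covariance $\Sigma=\tau^{1/2}(\mathrm{Id}-\Pi)\tau^{1/2}$, where $\Pi$ is an orthogonal projection of rank at most $N_{\mathcal{E}}$. With $\lambda_0=e^{-n(S(\pi)-\epsilon)}$,
\begin{align*}
1-\tr\Sigma=\tr(\tau\Pi)\le N_{\mathcal{E}}\lambda_0+\tr\big(\tau\bm1\{\tau>\lambda_0\}\big).
\end{align*}
The first term has mean at most $e^{-n\epsilon}$. The mean of the second tends to zero by the law of large numbers, because the eigenvalues of $\tau$ are products of those of the $\tau_{j_i}$. So $\tr\Sigma\ge1/2$ with probability $1-o(1)$.

In that case let $Z\sim N(0,\Sigma)$. By Anderson's inequality, the conditional probability that $c$ lies in any given ball of radius $1/10$ is at most
\begin{align*}
\PP(\|Z\|_2\le1/10)\le e\,\E e^{-100\|Z\|_2^2}\le e\,(1+200\tr\Sigma)^{-1/2}<1/3.
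\end{align*}
This contradicts (\ref{eq:success}).
\end{proof}

\noindent{\bf Remark:} In this proof $E_s(u)$ lies below a deterministic, exponentially small number with probability $1-o(1)$. So the lower bound also holds for methods that, like (\ref{eq:l1}), are given a tolerance $\delta\ge E_s(u)$ and must achieve error $K\delta$.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}

Part (i) follows from Lemmas~\ref{lem:tests} and~\ref{lem:decoder}. Indeed $s\le P\le(p+1)^d$, so $\log(2s)\log(2s|\mathcal{F}|)\le e^{C\ell}$.

For the lower bound in (ii), apply Lemma~\ref{lem:lower} to any ensemble admissible in (\ref{eq:R}), with $n=\lfloor(1-2\gamma)d\rfloor$, and let $\gamma\to0$. For $\sigma>0$ the upper bound follows from (i) and the continuity of $R$.

Now let $\sigma=0$. Take $q$ from Lemma~\ref{lem:minimax} with $\sigma=0$, fix $0<\gamma<1$, and set
\begin{align*}
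q_\gamma:=(1-\gamma)q+\gamma\sum_{k\ge0}\frac{\psi_k^2}{(k+1)(k+2)}.
\end{align*}
Then $D(\psi_k^2\|q_\gamma)\le a+\lambda k-\log(1-\gamma)$ for $k\le p$. In (\ref{eq:chernoff}) we may take $b_k=\log((k+2)^2/\gamma)$. For $t\le1/4$ we have $e^{tb_k}b_k(b_k+2)\le C_\gamma(k+1)$, with $C_\gamma$ depending only on $\gamma$. Thus, for $\epsilon=(640s)^{-2}$,
\begin{align*}
\log\mu_\epsilon(q_\gamma^{\otimes d})\le dR(p/d,0)+1-d\log(1-\gamma)+C_\gamma t(d+p)+\frac{2\log(640s)}t.
\end{align*}
Divide by $d$, and let $d\to\infty$, then $t\to0$, then $\gamma\to0$. A diagonal choice of $\gamma$ gives product densities with $\log\mu_\epsilon\le dR(\alpha,0)+o(d)$. This proves (iii), and with (\ref{eq:Nclip}) it completes (ii).\qed

\subsection{Proof of Theorem~\ref{thm:l1}}

Let $M=\mu_\epsilon(Q)$ and $\gamma=1/(160s)$. At a point drawn from $Q$, put $X_{\bk}=\psi_{\bk}/\sqrt Q$ and $\tilde X_{\bk}=X_{\bk}\bm1\{X_{\bk}^2\le M\}$. Let $\tilde A$, with columns $\tilde a_{\bk}$, be the corresponding clipped version of $A$. We claim that, with probability at least $9/10$, for all $\bj,\bk\in\Lambda$,
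\begin{align}
\label{eq:gram}
|\langle\tilde a_{\bj},\tilde a_{\bk}\rangle-\bm1\{\bj=\bk\}|\le\gamma,\qquad
|\langle\tilde a_{\bj},a_{\bk}\rangle-\bm1\{\bj=\bk\}|\le\gamma\,\omega_{\bk}.
\end{align}

By (\ref{eq:clip}) and the Cauchy--Schwarz inequality, both inner products have mean within $2\sqrt\epsilon=\gamma/2$ of $\bm1\{\bj=\bk\}$. The variables $\tilde X_{\bj}\tilde X_{\bk}$ and $\tilde X_{\bj}X_{\bk}$ have second moments at most $M$. They are bounded by $M$ and $\sqrt{M\mu(Q)}$ respectively. Bernstein's inequality and a union bound give the first estimate in both cases, and the second in case (b).

For case (a), let $Z_1,\dots,Z_N$ be independent copies of a variable $Z$ with $\E Z^2=v$. Let $\bar Z$ and $\hat v$ be their empirical mean and second moment. Then, for $L>0$,
\begin{align}
\label{eq:selfnorm}
\PP\Big(|\bar Z-\E Z|>\sqrt{2L/N}\,(\sqrt{\hat v}+2\sqrt v)+2\sqrt{v/N}\Big)\le4e^{-L}.
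\end{align}
To see this, take an independent sample $Z_i'$. With probability at least $1/2$ it satisfies $|\bar Z'-\E Z|\le2\sqrt{v/N}$ and $\hat v'\le4v$. Together with the event in (\ref{eq:selfnorm}), this implies $|\sum_i(Z_i-Z_i')|^2>2L\sum_i(Z_i-Z_i')^2$. By symmetry and Hoeffding's inequality, that has probability at most $2e^{-L}$. For $Z=\tilde X_{\bj}X_{\bk}$ we have $v\le M$ and $\hat v\le M\omega_{\bk}^2$. Taking $L=C\log P$ completes the proof of (\ref{eq:gram}).

Let $T$ be the support of $c$. As $\E\omega_{\bk}^2\le2$, we have $\sum_{\bk\in T}\omega_{\bk}^2\le20s$ with probability at least $9/10$. Put $h=\hat c-c$. Then $\|Ah\|_2\le2\delta$, and minimality gives
\begin{align*}
\|h\|_1\le\sum_{\bk}\omega_{\bk}|h_{\bk}|\le2\sum_{\bk\in T}\omega_{\bk}|h_{\bk}|\le\sqrt{80s}\,\|h\|_2.
\end{align*}
By (\ref{eq:gram}), $\langle\tilde Ah,Ah\rangle\ge\frac12\|h\|_2^2$ and $\|\tilde Ah\|_2^2\le\frac32\|h\|_2^2$. Hence $\|h\|_2\le4\sqrt{3/2}\,\delta\le5\delta$.\qed

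\subsection{Key Legendre Lemma}

The constant $1-\log2$ is known from the asymptotic theory of the entropy of orthogonal polynomials \cite{BMRW}. We need it as a bound at every degree. The proof is in Appendix A.

\begin{lem}
\label{lem:leg}
For Legendre polynomials and all $k\ge0$,
\begin{align*}
D(\psi_k^2\|q_\infty)\le1-\log2,\qquad D(\psi_k^2\|1)\le k(\log3-2/3).
\end{align*}
The second inequality is an equality for $k=1$.
\end{lem}

\subsection{Proof of Theorems~\ref{thm:leg} and~\ref{thm:legsharp}}
\label{sec:legproof}

Apply (\ref{eq:chernoff}) with $q=1$ and $b_k=\log(2k+1)$. For $t\le1/2$ we have $e^{tb_k}b_k(b_k+2)\le Ck$. By Lemma~\ref{lem:leg},
\begin{align*}
\log\mu_\epsilon(1)\le p(\log3-2/3)+Ctp+t^{-1}\log(1/\epsilon).
\end{align*}
Take $t=\sqrt{\log(1/\epsilon)/p}$ if this is at most $1/2$. Otherwise $\mu_\epsilon(1)\le3^p$ already gives the claim. The argument for $q_\infty$ is the same, with $b_k=\log2$ and $d$ in place of $p$. This proves Theorem~\ref{thm:leg}.

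For any $\rho$, put $D_k=D(\psi_k^2\|1)$. By (\ref{eq:comp}), $R(\alpha,0)\le\alpha\sup_{k\ge1}D_k/k$. Conversely, for $\alpha<1$ give $\psi_k^2$ probability $\alpha/k$ and $\psi_0^2$ the rest. Then $f_\pi\le1+\alpha\psi_k^2$, so $I(\pi)\ge(\alpha/k)(D_k-\alpha\int\psi_k^4d\rho)$. Hence
\begin{align}
\label{eq:smallalpha}
\lim_{\alpha\to0}R(\alpha,0)/\alpha=\sup_{k\ge1}D_k/k.
\end{align}
For Legendre polynomials this equals $\log3-2/3$, by Lemma~\ref{lem:leg}.

The same lemma and (\ref{eq:comp}) give $R(\alpha,0)\le1-\log2$. Under $q_\infty\rho$ the angle $\vartheta=\arccos\xi$ is uniform on $(0,\pi)$. Laplace's formula \cite[Theorem~8.21.2]{Szego} gives, for each such $\vartheta$,
\begin{align}
\label{eq:laplace}
\psi_k^2/q_\infty=1+\sin((2k+1)\vartheta)+o(1)\qquad(k\to\infty),
\end{align}
and the left side is at most $2$. By bounded convergence, $D(\psi_k^2\|q_\infty)$ tends to the mean of $(1+\sin)\log(1+\sin)$ over a period, which is $1-\log2$. Consider the uniform ensemble on the $\psi_k^2$ with $L\le k<2L$. As $L\to\infty$, $f_\pi/q_\infty\to1$ pointwise and boundedly. So $I(\pi)\to1-\log2$ by (\ref{eq:comp}), and $R(\alpha,0)\to1-\log2$.

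The upper bounds on $N^*$ follow from Theorem~\ref{thm:leg} and (\ref{eq:Nclip}). For the lower bounds use Lemma~\ref{lem:lower} with ensembles admissible for $R(\alpha,0)$. If $d/p\to\infty$, take $n=\lfloor p/((1+\gamma)\alpha)\rfloor$ and then let $\alpha,\gamma\to0$. If $p/d\to\infty$, take $n=d$ and then let $\alpha\to\infty$.

It remains to show that $\mu^*\le\min(3^p,2^d)$ is sharp. Fix $0<\gamma<1$. If $d/p\to\infty$, then with probability tending to one at least $p$ coordinates of $\bm\Xi$ satisfy $\Xi_i^2\ge1-\gamma$. On this event $B^2\ge(3(1-\gamma))^p$. For the other regime we use that, for any $\rho$,
\begin{align}
\label{eq:mulower}
\mu^*\ge\Big(\int\max_{k\le p/d}\psi_k^2\,d\rho\Big)^d.
\end{align}
By (\ref{eq:laplace}), $\sup_k\psi_k^2=2q_\infty$ whenever $\vartheta/\pi$ is irrational. So the integral tends to $2$ as $p/d\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:hermite}}

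Let $g_k(\xi)=\psi_k^2(\xi)e^{-\xi^2/2}/\sqrt{2\pi}$. This is a Lebesgue density with second moment $2k+1$. Let $h_k=-\int g_k\log g_k\,d\xi$. We use three classical estimates for Hermite functions \cite[Lemma~1.5.2]{Thangavelu}, \cite[Theorem~8.22.9]{Szego}:
\begin{align}
\label{eq:herm}
g_k\le C,\qquad\int g_k^{3/2}d\xi\le C(k+1)^{-1/4},\qquad g_k\ge c_0k^{-1/6}\ \mbox{ on }[\sqrt{4k+2},\sqrt{4k+6}],
\end{align}
the last for all large $k$.

Hermite functions are eigenfunctions of the Fourier transform. So the entropic uncertainty principle \cite{Beckner} gives $h_k\ge\frac12\log(2\pi e)$ in our normalization. The second moment gives $h_k\le\frac12\log(2\pi e(2k+1))$. Since $D_k=k+\frac12\log(2\pi e)-h_k$, we obtain $k-\frac12\log(2k+1)\le D_k\le k$. The first limit now follows from (\ref{eq:smallalpha}).

Let $\alpha\ge4$. By Jensen's inequality and (\ref{eq:herm}), $h_k\ge-2\log\int g_k^{3/2}d\xi\ge\frac12\log(k+1)-C$. Let $q\rho$ have Lebesgue density proportional to $(1+\xi^2)^{-1/2}(1+\xi^2/\alpha)^{-1}$. The integral of this function is at most $C\log\alpha$. Using Jensen's inequality again,
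\begin{align*}
D(\psi_k^2\|q)\le-h_k+\log(C\log\alpha)+\tfrac12\log(2k+2)+\frac{2k+1}\alpha\le\log\log\alpha+C+\frac{2k}\alpha.
\end{align*}
By (\ref{eq:comp}), $R(\alpha,0)\le\log\log\alpha+C$.

For the converse, let $j$ be uniform on $\{1,\dots,\lfloor\log_4\alpha\rfloor\}$, and let $X$ have Lebesgue density $g_{4^j}$ given $j$. The second moment gives $\PP(|X|>2^jx)\le3/x^2$. H\"older's inequality and (\ref{eq:herm}) give $\PP(|X|<2^jx)\le Cx^{1/3}$. So the integer $\lfloor\log_2|X|\rfloor-j$ has bounded first absolute moment, and hence bounded entropy. The conditional entropy of $j$ given $X$ is therefore at most $C$. The mutual information of $j$ and $X$, which is $I(\pi)$, is then at least $\log\log\alpha-C$.

Finally, (\ref{eq:mulower}) and the last estimate in (\ref{eq:herm}) give $\mu^*\ge(c_0\alpha^{1/3})^d$ for large $d$, since the $k$th interval contributes at least $c_0k^{-2/3}$ and always $\mu^*\ge1$. Let $\mathcal{E}$ be the centered ball of radius $2\sqrt d$. Its volume is at most $C^d$, and its complement has exponentially small Gaussian measure. The functions $u=\pm\bm1_{\mathcal{E}}$ thus have $KE_s(u)\to0$, and they are at distance $2-o(1)$. They give the same data unless a point lies in $\mathcal{E}$. By (\ref{eq:stable}), some point must lie in $\mathcal{E}$ with probability at least $1/3$. By the first estimate in (\ref{eq:herm}), a point with density $B^2/\mu^*$ does so with probability at most $C^d/\mu^*$. Hence $N\ge\mu^*/(3C^d)$.\qed

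\section{Conclusions}

We have identified the exponential rate of the number of non-adaptive samples needed for stable sparse PC approximation, at every sparsity and for every input density with finite moments. The rate is an entropy in one variable, and a product density attains it. In the Legendre and Hermite regimes compared above, it lies strictly below the rate of the minimal coherence.

The results do not determine the subexponential factors in $N^*$, and (\ref{eq:R}) has been evaluated only in limiting cases. For $\sigma>0$ the decoder of Lemma~\ref{lem:decoder} involves a maximum over all supports, and we make no claim about its running time. The exact rate of unweighted $\ell_1$-minimization also remains open.

\section*{Appendix A: Proof of Lemma~\ref{lem:leg}}

Let $\sP_k$ and $\sQ_k$ be the Legendre functions of the first and second kind, and put $n=k+1/2$, so that $\psi_k^2=2n\sP_k^2$. As in \cite{BDMS}, we express the entropy through the even, continuous potential
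\begin{align*}
U_k(x):=\int\log|x-y|\,\psi_k^2(y)\,d\rho(y),\qquad U_k'=2n\sP_k\sQ_k\quad(x\ne\pm1).
\end{align*}
Let $x_1,\dots,x_k$ be the zeros of $\sP_k$, and let $y_k=\pi n\binom{2k}k^216^{-k}$. Factoring $\psi_k$ gives
\begin{align}
\label{eq:entropy}
D(\psi_k^2\|q_\infty)=D(\psi_k^2\|1)+\log\frac\pi2+U_k(1)=\log(4^ky_k)+2\sum_{j=1}^kU_k(x_j)+U_k(1).
\end{align}
We have $y_k\to1$ and $y_k/y_{k+1}=1+1/(4n(n+1))$. Summing logarithms gives $\log y_k\le1/(4n)$.

\medskip
\noindent{\it The values at $0$ and $1$.} For $k\ge1$ let
\begin{align*}
b_k(x):=x(\sP_k\sQ_k+\sP_{k-1}\sQ_{k-1})-\sP_k\sQ_{k-1}-\sP_{k-1}\sQ_k.
\end{align*}
The relations $x\sP_k'-\sP_{k-1}'=k\sP_k$ and $\sP_k'-x\sP_{k-1}'=k\sP_{k-1}$, which also hold for $\sQ$, give $b_k'=U_k'-U_{k-1}'$. Since $\sQ_k-\sP_k\sQ_0$ is a polynomial, $b_k(x)\to0$ as $x\to1$. From $\sP_k\sQ_{k-1}-\sP_{k-1}\sQ_k=1/k$, parity, and the limit $xU_k'(x)\to1$ at infinity, we find
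\begin{align*}
b_k(0)=\frac{(-1)^{k+1}}k,\qquad b_k(\infty)=\frac1{k(4k^2-1)}.
\end{align*}
As $U_k-U_{k-1}$ vanishes at infinity, it equals $b_k-b_k(\infty)$ on $[0,\infty)$. Now use $U_0(0)=-1$, $U_0(1)=\log2-1$ and $\sum_{j\ge1}b_j(\infty)=2\log2-1$. We obtain
\begin{align*}
U_k(1)+\log2=\sum_{j>k}\frac1{j(4j^2-1)},\qquad U_k(0)-U_k(1)=(-1)^{k+1}\beta_k,\qquad\beta_k:=\int_0^\infty\frac{e^{-ny}\,dy}{2\cosh(y/2)}.
\end{align*}
The $j$th term of the sum is at most $\frac12(2j-1)^{-2}-\frac12(2j+1)^{-2}$, and $1-y^2/8\le1/\cosh(y/2)\le1$. Therefore
\begin{align}
\label{eq:values}
0\le U_k(1)+\log2\le\frac1{8n^2},\qquad\frac1{2n}-\frac1{8n^3}\le\beta_k\le\frac1{2n}.
\end{align}

\noindent{\it The maximum.} We claim that, for $k\ge1$,
\begin{align}
\label{eq:max}
U_k(x)\le U_k(1)+\frac1{2n}\qquad(|x|<1).
\end{align}
Put $\Omega=\sP_k^2+4\sQ_k^2/\pi^2$, $w=\sP_k^2/\Omega$ and $m=\frac{\pi n}2\sqrt{1-x^2}\,\Omega$. Durand's Nicholson-type formula \cite{Durand} states that
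\begin{align*}
\Omega(x)=\frac4{\pi^2}\int_0^\infty\sQ_k\big(x^2+(1-x^2)\cosh t\big)\,dt\qquad(|x|<1).
\end{align*}
The substitution $y=(1-x^2)(\cosh t-1)$ gives
\begin{align*}
m(x)=\frac{2n}\pi\int_0^\infty\sQ_k(1+y)\Big(2y+\frac{y^2}{1-x^2}\Big)^{-1/2}dy.
\end{align*}
Since $\sQ_k>0$ on $(1,\infty)$, the function $m$ decreases on $[0,1)$. The Wronskian $\sP_k\sQ_k'-\sP_k'\sQ_k=1/(1-x^2)$ gives $m^2w'=-nU_k'$. Hence $(nU_k+m^2w)'=w\,(m^2)'\le0$ on $[0,1)$, and
\begin{align}
\label{eq:mono}
U_k(x)\le U_k(0)+m(0)^2w(0)/n.
\end{align}
For odd $k$ we have $w(0)=0$, and (\ref{eq:max}) follows from (\ref{eq:values}).

For even $k\ge2$ we have $w(0)=1$ and $m(0)=m_k:=\frac{\pi n}2\sP_k(0)^2$. These numbers tend to $1$, and
\begin{align*}
\frac{m_{k+2}}{m_k}=1+\frac1{2n(n+3/2)^2}\ge1+\frac1{2(n+1)^3}.
\end{align*}
So $m_k^{-2}\ge1+\sum_{j\ge0}(n+1+2j)^{-3}\ge1+\frac14(n+1)^{-2}$. As $4(n+1)^2+1\le8n^2$ for $n\ge5/2$, it follows that $m_k^2\le1-1/(8n^2)$. By (\ref{eq:mono}) and (\ref{eq:values}), $U_k(x)-U_k(1)\le m_k^2/n-\beta_k\le1/(2n)$. This proves (\ref{eq:max}).

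\medskip
\noindent{\it Conclusion.} Insert (\ref{eq:values}) and (\ref{eq:max}) into (\ref{eq:entropy}). For every $k\ge0$,
\begin{align*}
D(\psi_k^2\|q_\infty)\le2k\log2+\frac1{4n}+2n\Big(\frac1{8n^2}-\log2\Big)+\frac kn=1-\log2.
\end{align*}
By (\ref{eq:entropy}) and (\ref{eq:values}) again, $D(\psi_k^2\|1)\le1-\log(\pi/2)<0.55$. This is less than $k(\log3-2/3)$ for $k\ge2$. The case $k=0$ is trivial, and $D(\psi_1^2\|1)=\int_0^13x^2\log(3x^2)\,dx=\log3-2/3$.\qed

\end{document}
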